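\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\title{The classical nucleation rate in two dimensions\\ to all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A metastable phase decays through the formation of critical bubbles. In
two-dimensional scalar field theory the rate $\Gamma$ of this process has been
calculated at one loop for a tilted quartic potential, where it agrees with
Voloshin's formula. We determine $\Gamma$ in every order of the loop expansion
and to all powers of the energy difference $\eta$ between the phases, for a
general potential and any number of field components. The result is
$\Gamma=(\eta/2\pi)\exp(-\pi M^2/\eta+\Delta S)$. Here $M^2$ is the Casimir
invariant of a centrally extended Poincar\'e algebra, which can be calculated
from the flat wall, and $\Delta S$ is the difference between the entanglement
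entropies of the two phases. If a symmetry exchanges the phases, Voloshin's
formula holds with the exact interface tension, and its first correction is
given by the polarizability and the width of the wall. Without such a symmetry
the prefactor is multiplied by a constant, which we identify.
\end{abstract}

\section{Introduction}

A system driven across a first order phase transition remains in the metastable
phase until a fluctuation produces a large enough bubble of the stable one. The
theory of this process goes back to Langer \cite{Langer} and, for quantum
fields, to \cite{KOV,CC}. Its central quantity is the static nucleation rate
$\Gamma$, defined as twice the imaginary part of the metastable free energy
density. The kinetic factor, which depends on the dynamics, will not be
considered here.

The rate is obtained from a saddle point expansion about the critical bubble.
Explicit results require a second expansion, in the difference $\eta$ between
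the free energy densities of the phases. For two dimensions Voloshin
\cite{Voloshin} proposed
\begin{equation}
\Gamma=\frac{\eta}{2\pi}\exp\left(-\frac{\pi\sigma^2}{\eta}\right),
\label{V}
\end{equation}
where $\sigma$ is the interface tension. He derived this from a geometrical
theory of an infinitely thin wall (see also \cite{Garriga}) and argued that all
other fluctuations only renormalize $\sigma$ and $\eta$.

In the field theory itself this has been tested at one loop. The prefactor was
found by Kiselev and Selivanov \cite{KS}. M\"unster and Rutkevich \cite{MRu}
calculated the full determinant in the $\phi^4$ model with renormalized coupling
$u_R$ and obtained
\begin{equation}
\Gamma=\frac{\eta}{2\pi}\exp\left(-\frac{\pi\sigma^2}{\eta}\{1+O(u_R^2)\}
+O(\eta)\right).
\label{MR}
\end{equation}
The thin wall expansion for the same potential was developed further in
\cite{Ivanov,Matteini}. Nemev\v{s}ek, Ple\v{s}ec and Ubaldi \cite{NPU} have
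recently calculated higher orders of the one-loop determinant, and they list the
universality of (\ref{V}) among the remaining questions. Numerical studies of
the real time decay reproduce the $\eta$-dependence of (\ref{V}), but only up to
a model dependent factor \cite{ST,LMT}.

In this article we treat all loop orders, all orders in $\eta$, and general
potentials. We show that
\begin{equation}
\Gamma=\frac{\eta}{2\pi}\exp\left(-\frac{\pi M^2(\eta)}{\eta}+\Delta S(\eta)\right),
\label{main}
\end{equation}
where $M^2$ and $\Delta S$ are power series in $\eta$ that are defined without
reference to the bubble. The first is a property of the flat wall and the second
of the two homogeneous phases. For a general potential this gives
\begin{equation}
\Gamma=\frac{\eta}{2\pi}\exp\left(-\frac{\pi\sigma^2}{\eta}-2\pi\sigma\ell
+\Delta S(0)+O(\eta)\right),
\label{gen}
\end{equation}
with $\ell$ the distance between the centre of energy of the wall and its
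equimolar surface. If a symmetry exchanges the phases, as in the $\phi^4$ model,
the exponent is odd in $\eta$ and
\begin{equation}
\Gamma=\frac{\eta}{2\pi}\exp\left(-\frac{\pi\sigma^2}{\eta}
-\pi(2\sigma\Sigma-w)\,\eta+O(\eta^3)\right).
\label{sym}
\end{equation}
Here $\eta^2\Sigma$ is the second order shift of the wall energy and $w$ is the
mean square width of the wall. In these formulae every parameter includes all
its loop corrections. Thus the $O(u_R^2)$ term in (\ref{MR}) is absent to all
orders, and the $O(\eta)$ term is determined.

Several of the ideas that we use are known. The bubble has been viewed as a
thermally activated state with respect to the polar angle in \cite{GHT,BW,Ai}.
The extended Poincar\'e algebra is that of a charge in a constant field
\cite{CJ}. A field dependent mass in the exponent was proposed for pair creation
in electrodynamics \cite{AAM,LR}, and the mass shift of the Ising kink was
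calculated in \cite{FZ}. At tree level the term $\sigma\ell$ is Tolman's
curvature correction \cite{Tolman,FW}. What we add is that the algebra is
realized in the interacting field theory and fixes the whole perturbation series
for $\Gamma$, including its normalization.

Our statements are identities between asymptotic series, with the loop expansion
performed first. We make no claim about the summability of these series.

\section{Model and notations}

The order parameter $\phi$ has any number of real components, and the
Hamiltonian is
\begin{equation}
\mathcal H(\phi)=\int d^2x\left[\tfrac12(\partial_\mu\phi)^2+{:}U(\phi){:}\right],
\qquad U=U_0+hV,
\end{equation}
with polynomials $U_0$ and $V$. Configurations have the weight
$\exp(-\mathcal H/\hbar)$. The temperature $\hbar$ counts the loops and was set
to one in the introduction. Normal ordering with respect to a fixed mass removes
the ultraviolet divergences \cite{GJ}. Other schemes differ by a redefinition of
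the coefficients of $U$.

We assume that $U_0$ has two minima $\phi_\pm$ of equal depth with positive
definite Hessians, and that $V(\phi_+)>V(\phi_-)$. They are joined by a flat
wall $\phi_k(z)$ with $\phi_k(\pm\infty)=\phi_\pm$. Its fluctuation operator
$-\partial_z^2+U_0''(\phi_k)$ is assumed to be positive apart from the simple
zero mode $\phi_k'$. For one component the last condition is automatic. We call
the model \emph{symmetric} if there is an orthogonal map $J$ with
\begin{equation}
U_0(J\phi)=U_0(\phi),\qquad V(J\phi)=-V(\phi),\qquad J\phi_k(-z)=\phi_k(z).
\end{equation}

Let $\epsilon_\pm$ be the free energy densities of the two phases, including all
loop corrections. We set
\begin{equation}
\eta=\epsilon_+-\epsilon_-,\qquad
\Delta V=\frac{\partial\eta}{\partial h}=\langle V\rangle_+-\langle V\rangle_- ,
\end{equation}
choose $\epsilon_+=0$, and eliminate $h$ in favour of $\eta$. Then $h$ is a
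series in $\hbar$. Its leading term is included in the classical potential and
the others are treated as vertices. The classical minima, again called
$\phi_\pm$, therefore differ in energy by exactly $\eta$. The tension $\sigma$
is the rest energy of the wall at $\eta=0$, that is, the kink mass.

The coefficients of all expansions in $\hbar$ will be bounded by powers of
$1/\eta$. We write $A\simeq B$ if in each order of $\hbar$ the difference
vanishes faster than any power of $\eta$, and we call such a difference
negligible. These relations may be added, multiplied, and divided by $\eta$.

We also need the operator formulation on a straight line with coordinate $r$.
With the canonical momentum $\varpi$, the energy and momentum densities are
$T^{00}={:}\frac12\varpi^2+\frac12\phi'^2+U{:}$ and $T^{01}=-{:}\varpi\phi'{:}$.
The integrals $H(f)=\int fT^{00}dr$ and $P(f)=\int fT^{01}dr$ obey the usual
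local commutation relations of the renormalized energy-momentum tensor,
\begin{equation}
\begin{split}
[H(f),H(g)]&=i\hbar\,P(f'g-fg'),\\
[H(f),P(g)]&=i\hbar\,H(f'g)-i\hbar\int fg'\,T^{11}dr .
\end{split}
\label{local}
\end{equation}
We have omitted a Schwinger term proportional to $\int fg'''dr$, which vanishes
for all pairs used below. In a homogeneous phase
\begin{equation}
\langle T^{00}\rangle_\pm=-\langle T^{11}\rangle_\pm=\epsilon_\pm,\qquad
\langle T^{01}\rangle_\pm=0 .
\label{vev}
\end{equation}

\section{The critical bubble solution}

The critical bubble satisfies
\begin{equation}
-\phi_b''-\frac1r\,\phi_b'+U'(\phi_b)=0,\qquad \phi_b(\infty)=\phi_+ .
\label{bub}
\end{equation}
It is expanded in powers of $\eta$ as in \cite{MRo,MRu}, using the coordinate
$z=r-R$. Each order requires the inversion of the fluctuation operator of the
flat wall. The solvability conditions fix the Laurent series
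$R=\sigma_0/\eta+O(1)$, where $\sigma_0=\int\phi_k'^2dz$. One has
$\phi_b=\phi_k(z)+O(\eta)$, and $\phi_b$ approaches the two minima exponentially
away from the wall.

Let $\psi=\phi_b'$. If we multiply (\ref{bub}) by $\psi$ and integrate, and if
we differentiate it, we find respectively
\begin{equation}
\int\psi^2\,\frac{dr}{r}\simeq\eta,\qquad
\mathcal D\psi=-\psi,\qquad \mathcal D=-(r\partial_r)^2+r^2U''(\phi_b).
\label{psi}
\end{equation}

For the moment we restrict the field to the annulus $|z|<R/2$, with the boundary
values $\phi_-$ inside and $\phi_+$ outside. We take the polar angle $\alpha$ as
Euclidean time. Its generator is
\begin{equation}
K=H(r)=\int r\,T^{00}dr ,
\end{equation}
and the bubble is a static saddle point of $K$. The squared frequencies of small
oscillations are the eigenvalues of $\mathcal D$ in $L^2(dr/r)$. The quadratic
form of $\mathcal D$ is $\int r\,(f'^2+fU''f)\,dr$. Near the wall this
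approaches $R$ times the form of the flat wall, and elsewhere $U''$ is positive
definite. A partition of unity then shows that exactly one eigenvalue lies below
$c^2R^2$, for some $c>0$ independent of $R$. By (\ref{psi}) this eigenvalue is
$-1$, up to a negligible term.

We therefore write $\phi=\phi_b-q\psi+\xi$, with $\xi$ orthogonal to $\psi$, so
that
\begin{equation}
q=-\frac1\eta\int\psi\,(\phi-\phi_b)\frac{dr}{r},\qquad
p=-\int\psi\,\varpi\,dr,\qquad [q,p]=i\hbar .
\end{equation}
We call $q,p$ soft and $\xi$ hard. This change of variables is linear and has a
constant Jacobian. The quadratic part of $K$ is
\begin{equation}
K_2=k+K_h,\qquad k=\frac{p^2}{2\eta}-\frac{\eta q^2}{2},
\end{equation}
where $K_h$ has the ground state $|0\rangle$ and a gap of at least $c\hbar R$.
The soft evolution $u_\alpha=e^{-\alpha k/\hbar}$ is defined by the kernel
\begin{equation}
u_\alpha(y,x)=\left(\frac{\eta}{2\pi\hbar\sin\alpha}\right)^{1/2}
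\exp\left(-\frac{\eta\,[(x^2+y^2)\cos\alpha-2xy]}{2\hbar\sin\alpha}\right),
\label{Mehler}
\end{equation}
and it is moved through polynomials by the rules
\begin{equation}
u_\alpha^{-1}q\,u_\alpha=q\cos\alpha-\frac{i}{\eta}\,p\sin\alpha,\qquad
u_\alpha^{-1}p\,u_\alpha=p\cos\alpha-i\eta\,q\sin\alpha .
\label{rot}
\end{equation}

Two properties of the Feynman rules will be used repeatedly. Every vertex that
contains $q$ carries a factor $\psi$ and is exponentially localized at the wall.
Because of the gap, the hard propagator decays exponentially in
$|r-r'|+R|\alpha-\alpha'|$, at a rate independent of $R$. Far from the wall it
agrees with the propagator of the homogeneous phase. Individual diagrams grow
like powers of $R$, but a diagram in which a chain of hard lines spans a
distance of order $R$ is negligible.

The rate is defined beyond one loop by the method of collective coordinates
\cite{GS}. A small translation by $(a_1,a_2)$ changes the value of $q$ on the
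ray $\alpha$ by $a_1\cos\alpha+a_2\sin\alpha$. We fix the translations by the
conditions $q(0)=q(\pi/2)=0$. The product of the two delta functions and their
Jacobian is
\begin{equation}
\rho=\epsilon^{\mu\nu}\,\partial_\mu\Theta\big(q(0)\big)\,
\partial_\nu\Theta\big(q(\pi/2)\big),
\label{rho}
\end{equation}
where $\Theta$ is the step function and $\partial_\mu$ is the derivative with
respect to a rigid translation. Each ray is understood as the limit of a narrow
smearing in $\alpha$, which leads to symmetric operator ordering. With these
conditions the soft operator $-\partial_\alpha^2-1$ is invertible and has one
negative mode. The rate is
\begin{equation}
\Gamma=\frac{|Z[\rho]|}{Z_+},\qquad
Z[\rho]=\int D\phi\;\rho\;e^{-\mathcal H/\hbar}.
\label{def}
\end{equation}
Here $Z[\rho]$ is expanded about the bubble and $Z_+$ about the false vacuum,
both in the plane. As usual, the result does not depend on the conditions
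chosen, and its Gaussian approximation is the formula of Callan and Coleman.

\section{Elimination of the hard modes}

We construct a map $\Omega$ from the states of the soft oscillator to the states
of the field on the annulus, such that
\begin{equation}
K\Omega=\Omega\bar K,\qquad \Omega^\dagger\Omega=1 .
\label{Om}
\end{equation}
This is degenerate perturbation theory in the form of \cite{Bloch}. We count all
fluctuations as $O(\hbar^{1/2})$ and start from $\Omega=|0\rangle$. In order $j$
the first equation reads $K_2\Omega_j-\Omega_jk=W_j+|0\rangle\bar K_j$, with
$W_j$ known from lower orders. The component along $|0\rangle$ determines
$\bar K_j$, and the rest is solved by
\begin{equation}
\Omega_j=\frac1\hbar\int_0^\infty d\alpha\;e^{-\alpha K_2/\hbar}
\big(1-|0\rangle\langle0|\big)\,W_j\,e^{\alpha k/\hbar}.
\label{rec}
\end{equation}
The integral converges, because the hard factor decays like $e^{-cR\alpha}$
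while the soft variables only oscillate. Multiplication by
$(\Omega^\dagger\Omega)^{-1/2}$ gives the normalization.

In each order $\Omega$ is a polynomial in $q$ and $p$. Its coefficients are hard
states with finitely many quanta. For any operator $A$ we write
$\bar A=\Omega^\dagger A\Omega$. It follows from (\ref{Om}) that
$\overline{[K,A]}=[\bar K,\bar A]$ and that the projector
$\Pi=\Omega\Omega^\dagger$ commutes with $K$. On the complement of $\Pi$ the
unperturbed states contain at least one hard quantum. Every term of
$e^{-\alpha K/\hbar}(1-\Pi)$ therefore carries a factor $e^{-cR\alpha}$, and for
angles of order one
\begin{equation}
e^{-\alpha K/\hbar}\simeq\Omega\,e^{-\alpha\bar K/\hbar}\,\Omega^\dagger .
\label{dom}
\end{equation}
The common classical exponential is taken out in relations of this type.

The reduction $A\mapsto\bar A$ does not in general respect products. The defect
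is measured by
\begin{equation}
C(B,A;\alpha)=\Omega^\dagger B\,e^{-\alpha K/\hbar}(1-\Pi)\,A\,\Omega\,
e^{\alpha\bar K/\hbar},\qquad\alpha\ge0,
\end{equation}
which equals $\overline{BA}-\bar B\bar A$ at $\alpha=0$ and decays like
$e^{-cR\alpha}$. We need two cases in which it is negligible.

Call an operator $Y$ \emph{remote} if it is built from fields at a distance of
order $R$ from the wall. Suppose that $Y$ is remote and also at a distance of
order $R$ from the support of $B$. The operator $B$ may be a function of $q$.
Then
\begin{equation}
\bar Y\simeq\langle Y\rangle,\qquad C(B,Y;\alpha)\simeq0,
\label{clus}
\end{equation}
where $\langle Y\rangle$ is the value in the homogeneous phase, with the nearby
boundary if there is one. To see this, use (\ref{dom}) to write
\begin{equation}
\langle0|e^{-K/\hbar}A\,e^{-K/\hbar}|0\rangle\simeq
\big(\langle0|\Omega\big)\,e^{-\bar K/\hbar}\bar A\,e^{-\bar K/\hbar}\,
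\big(\Omega^\dagger|0\rangle\big).
\end{equation}
The factors that surround $\bar A$ are invertible, so the left hand side
determines $\bar A$. We take $A=Be^{-\alpha K/\hbar}Y$, expand in the
interaction, and contract the hard fields. The soft variables remain as time
ordered operators. If the connected part containing $Y$ reaches $B$ or a soft
vertex, it is negligible. All other connected parts containing $Y$ are numbers.
They factor out and sum to $\langle Y\rangle$. Hence
$\bar A\simeq\langle Y\rangle\bar Be^{-\alpha\bar K/\hbar}$, which gives
(\ref{clus}). By the same argument, a remote change of $K$ affects the reduced
operators near the wall only negligibly.

Next let $A_1,\dots,A_n$ be operators with
\begin{equation}
[K,A_i]=i\hbar\sum_j\gamma_{ij}A_j+Y_i ,
\label{close}
\end{equation}
where the matrix $\gamma$ has real eigenvalues and the $Y_i$ are remote and far
from $B$. Differentiation gives
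\[
\partial_\alpha C(B,A_i;\alpha)=-i\sum_j\gamma_{ij}\,C(B,A_j;\alpha)
-\hbar^{-1}C(B,Y_i;\alpha).
\]
We integrate this equation from $\alpha=\infty$, where $C$ vanishes
exponentially. The last term is negligible and $e^{i\gamma\alpha}$ grows at most
like a power. Therefore
\begin{equation}
C(B,A_i;\alpha)\simeq0,\qquad\text{and in particular}\qquad
\overline{[A_i,B]}\simeq[\bar A_i,\bar B],
\label{prod}
\end{equation}
where the second relation holds for Hermitian $A_i$ and $B$.

\section{The algebra of the wall}

Let $t(z)$ be the reduction of the energy density $T^{00}(R+z)$. By
(\ref{clus}), in the region $R/8<|z|<3R/8$ it equals $-\eta$ on the inner side
and $0$ on the outer side. Let $\chi$ be a smooth cutoff which falls from one to
zero within this region. We define
\begin{equation}
E=\int\chi\,[t+\eta\Theta(-z)]\,dz,\qquad
N=\int\chi\,z\,[t+\eta\Theta(-z)]\,dz,\qquad \hat P=\overline{P(\chi)} .
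\label{ENP}
\end{equation}
These do not depend on the choice of $\chi$. If the density $t$ is continued by
its constant values to the whole ray $r>0$, its integral and its first moment
are
\begin{equation}
\hat H=E-\eta R,\qquad \hat K=RE+N-\tfrac12\eta R^2 .
\label{hat}
\end{equation}
The operator $\hat K$ differs from $\bar K$ only by a number.

From (\ref{local}) we have
\begin{equation}
\begin{split}
[K,H(\chi)]&=i\hbar P(\chi)-i\hbar P(r\chi'),\\
[K,P(\chi)]&=i\hbar H(\chi)-i\hbar\int r\chi'\,T^{11}dr .
\end{split}
\label{KHP}
\end{equation}
The terms with $\chi'$ are remote, so that $H(\chi)$ and $P(\chi)$ satisfy
(\ref{close}). We reduce these equations with the help of (\ref{vev}) and
(\ref{clus}). In the second one, $\overline{H(\chi)}\simeq E-\eta\int_0^R\chi\,dr$,
and the last term contributes
$-\eta\int_0^Rr\chi'dr=-\eta\int_0^R(1-\chi)\,dr$. The sum is $\hat H$.

For the remaining commutator we choose two cutoffs, with $\chi_1=1$ up to a
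distance of order $R$ beyond the support of $\chi_2$. Then
\[
[H(\chi_1),P(\chi_2)]=-i\hbar\int\chi_2'\,T^{11}dr ,
\]
and the reduction of the right hand side is $-i\hbar\eta$. On the left hand side
we may use (\ref{prod}), since $\chi_1'$ is supported far from $\chi_2$.
Altogether,
\begin{equation}
[\hat K,\hat H]\simeq i\hbar\hat P,\qquad
[\hat K,\hat P]\simeq i\hbar\hat H,\qquad
[\hat H,\hat P]\simeq-i\hbar\eta .
\label{alg}
\end{equation}
This is the centrally extended Poincar\'e algebra. Its central charge is the
full energy difference $\eta$. The element
\begin{equation}
M^2=\hat H^2-\hat P^2+2\eta\hat K=E^2-\hat P^2+2\eta N
\label{Cas}
\end{equation}
commutes with $\hat H$ and $\hat P$. The radius $R$ has cancelled in the second
expression.

The classical value of $\hat H$ vanishes, because by (\ref{bub}) its integrand
is the derivative of $r(U-\frac12\phi_b'^2)$. The terms of $\hat H$ and $\hat P$
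that are linear in the fluctuations are
\[
\int(-\phi_b''+U')\,(\phi-\phi_b)\,dr=-\eta q,\qquad -\int\psi\,\varpi\,dr=p .
\]
Hence $-\hat H/\eta$ and $\hat P$ form a canonical pair which begins with $q$
and $p$.

Such a pair can be transformed into $q,p$ by a unitary change of $\Omega$.
Indeed, the lowest deviations obey $[\delta q,p]+[q,\delta p]=0$. They are
therefore the commutators of $q$ and $p$ with a single polynomial and can be
removed, and one continues order by order. After this transformation $M^2$
commutes with $q$ and $p$, so it is a number. We conclude that
\begin{equation}
\hat H\simeq-\eta q,\qquad \hat P\simeq p,\qquad
\hat K\simeq\frac{M^2}{2\eta}+k .
\label{osc}
\end{equation}
The interactions shift the inverted oscillator by a constant and have no other
effect on it.

\section{The bubble entropy}

We now return from the annulus to the plane. On the annulus the constrained
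propagator consists of a soft part, localized at the wall, and a hard part of
short range. Joining it by a partition of unity to the propagators of the two
homogeneous phases gives the propagator in the plane, up to a negligible
remainder. Remote insertions therefore factorize in the plane as well. We apply
this to the insertions that fix the field on the circles $r=R/2$ and $r=3R/2$.

Let $Z^A[\rho]$ be the integral (\ref{def}) on the annulus, and $Z^A_-$ the
partition function of the true phase on the same annulus. Let $Z^D_\pm$ be those
of the two phases on the disc $r<3R/2$. In the homogeneous problems the boundary
value is the corresponding minimum. Removing the inner disc has the same effect
as in the true phase and gives a factor $Z_-^A/Z_-^D$. Removing the exterior has
the same effect as in the false phase and gives $Z_+^D/Z_+$. Thus
\begin{equation}
\Gamma\simeq\frac{|Z^A[\rho]|}{Z^A_-}\;\frac{Z^D_-}{Z^D_+}.
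\label{glue}
\end{equation}

Denote by $K^A_-$ and $K^D_\pm$ the values of $\int r\langle T^{00}\rangle dr$
in the three homogeneous problems. On the annulus all their modes are hard, so
that $Z_-^A\simeq\exp(-2\pi K^A_-/\hbar)$. On the disc $K$ has no gap, and we
define the entropies $S_\pm$ by
\begin{equation}
\ln Z^D_\pm=-\frac{2\pi}{\hbar}K^D_\pm+S_\pm,\qquad \Delta S=S_--S_+ .
\label{S}
\end{equation}
These are the entanglement entropies of a half line \cite{CW}. Constants from
the normalization of the measure cancel in (\ref{glue}) and in $\Delta S$.

Removing a central disc changes $S_\pm$ by an amount that does not depend on the
outer radius, and on the resulting annulus the entropy vanishes. So $\Delta S$
is independent of the radius. It is a bulk quantity and has a Taylor series in
$\eta$.

Near the inner circle $t$ agrees with the energy density that enters $K^A_-$,
and near the outer circle with the one that enters $K^D_+$. The outer parts of
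$K^A_-$ and $K^D_-$ cancel, and the inner part of $K^D_-$ supplies the density
$-\eta$ down to $r=0$. It follows that
\begin{equation}
\bar K-K^A_-+K^D_--K^D_+\simeq\hat K .
\label{KK}
\end{equation}
Thus $\Gamma$ equals $e^{\Delta S}$ times the modulus of $Z^A[\rho]$, evaluated
with $\hat K$ in place of $\bar K$.

We shall need the dependence of $S_\pm$ on $h$; similar formulae are known from
\cite{RS}. Let $h$ be changed by $\delta h(x)$ in a homogeneous phase. The
Euclidean conservation law $\partial_\mu T_{\mu\nu}=V\partial_\nu h$ implies
\begin{equation}
\delta\langle T_{\mu\nu}\rangle=\delta_{\mu\nu}\langle V\rangle\,\delta h
+(\delta_{\mu\nu}\partial^2-\partial_\mu\partial_\nu)f .
\label{resp}
\end{equation}
In the energy density, the first term is the explicit change and the second
comes from the change of the state. Because of the gap, $f$ is a short range
average of $\delta h$. Where $\delta h$ is constant, $f=\kappa_\pm\delta h$, and
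the trace of (\ref{resp}) gives
\begin{equation}
\kappa_\pm=-\frac1{4\hbar}\int d^2x\;x^2\,
\langle T_{\mu\mu}(x)V(0)\rangle^{\rm conn}_\pm .
\end{equation}

In the variation of (\ref{S}) the explicit change of $K^D$ cancels against that
of $\ln Z^D$, so only the change of the state matters. We split a constant
$\delta h$ smoothly into a central part and a part near the boundary. For the
second part the disc may be replaced by an annulus. There $K$ is in its ground
state, so that its expectation value is stationary. The central part gives
$\int rf''dr=f(0)$. Hence
\begin{equation}
\frac{\partial S_\pm}{\partial h}=\frac{2\pi}{\hbar}\,\kappa_\pm .
\label{dS}
\end{equation}

The same argument applies to any coupling. For a free field with $h=m^2$ one has
$\kappa=-\hbar/(24\pi m^2)$, which reproduces the known result
$S=-\frac16\ln m+{\rm const}$ \cite{CaCa}. Consequently
\begin{equation}
\Delta S=\frac1{12}\ln\frac{\det U''(\phi_+)}{\det U''(\phi_-)}+O(\hbar).
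\label{S1}
\end{equation}

\section{Decay rate}

It remains to evaluate $Z^A[\rho]$. Translations along a ray are generated by
$P(\chi)$, and those perpendicular to it by $H(\chi)$. The cutoff has no effect
here, since $\psi$ is localized at the wall. The two rays in (\ref{rho}) are
perpendicular, so $\rho$ is the sum of the product of the two longitudinal
derivatives and the product of the two transverse ones:
\begin{equation}
\rho=\hbar^{-2}\Big([H(\chi),\Theta(q)]_{\pi/2}\,[H(\chi),\Theta(q)]_0
-[P(\chi),\Theta(q)]_{\pi/2}\,[P(\chi),\Theta(q)]_0\Big).
\end{equation}
The subscripts denote the angles of insertion.

Let $F=\overline{\Theta(q)}$. We use (\ref{dom}) on the two angular intervals,
(\ref{prod}) for the commutators, and then (\ref{osc}) and
(\ref{glue})--(\ref{KK}). This gives
\begin{equation}
\Gamma\simeq|I(F,F)|\,\exp\left(-\frac{\pi M^2}{\hbar\eta}+\Delta S\right),
\end{equation}
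where, with $u=u_{\pi/2}$ and $u'=u_{3\pi/2}$,
\begin{equation}
I(F,G)=\hbar^{-2}\,\Tr\Big(\eta^2\,u'\,[q,F]\,u\,[q,G]-u'\,[p,F]\,u\,[p,G]\Big).
\end{equation}
All loop corrections to the prefactor are now contained in $F$. We show that
they drop out. The mechanism resembles the quantization of the Hall conductance
\cite{ASS}.

Since $\Omega$ is polynomial in $q$ and $p$, we have $F=\Theta(q)+F_1$, where in
each order $F_1$ is a finite sum of terms $\delta^{(j)}(q)\,p^l$. If $G$ is
$\Theta(q)$, $F$ or $F_1$, then $[q,G]$ and $[p,G]$ are sums of the same kind.
The traces below therefore involve only derivatives of the kernels
(\ref{Mehler}) at the origin. They are finite and cyclic.

From (\ref{rot}) we have
\[
qu=-\frac i\eta\,up,\qquad pu=-i\eta\,uq,\qquad
u'q=-\frac i\eta\,pu',\qquad u'p=-i\eta\,qu' .
\]
For any such sum $B$ it follows that
\begin{equation}
\begin{split}
\Tr\big(u'[q,F_1]\,uB\big)&=\frac i\eta\,\Tr\big(u'F_1u\,[p,B]\big),\\
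\Tr\big(u'[p,F_1]\,uB\big)&=i\eta\,\Tr\big(u'F_1u\,[q,B]\big).
\end{split}
\end{equation}
By the Jacobi identity,
\begin{equation}
I(F_1,G)=\frac{i\eta}{\hbar^2}\,\Tr\Big(u'F_1u\,\big[[p,q],G\big]\Big)=0 .
\end{equation}
Exchanging $u$ and $u'$ gives $I(G,F_1)=0$ in the same way. Therefore
\begin{equation}
I(F,F)=I(\Theta,\Theta)=\Tr\big(u'\delta(q)\,u\,\delta(q)\big)
=u'(0,0)\,u(0,0)=\pm\frac{i\eta}{2\pi\hbar}.
\end{equation}
The factor $i$ is due to the negative mode. We have obtained
\begin{equation}
\Gamma\simeq\frac{\eta}{2\pi\hbar}
\exp\left(-\frac{\pi M^2}{\hbar\eta}+\Delta S\right).
\label{result}
\end{equation}

\section{Expansion in powers of $\eta$}

We still have to show that $M^2$ is a power series which is determined by the
flat wall. Put $s=1/R$, use the time $\tau=R\alpha$, and write
\begin{equation}
K_s=K/R=\int(1+sz)\,T^{00}dz .
\end{equation}
In these variables the time integrals in (\ref{rec}) are damped at a rate
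independent of $R$. The vertices and the hard propagator have expansions in
powers of $\eta$. So has the soft evolution
$q\cos s\tau-ip\,\eta^{-1}\sin s\tau$, because $s/\eta\to1/\sigma_0$. The
coefficients grow at most like powers of $z$ and $\tau$.

The argument for (\ref{clus}) shows that parts of diagrams which are connected
neither to the wall nor to the point $z$ cancel in $t(z)$. It also shows that
$t(z)$ approaches its limits exponentially. The expansions may thus be
integrated term by term. Hence $E$, $N$ and $\hat P$ are power series in $\eta$,
and by (\ref{Cas}) so is $M^2$. These series are obtained by treating the tilt
and the term $sH(z)$ as perturbations of the flat wall in a long box.

In this perturbation theory we may regard $s$ as an independent parameter.
Differentiating (\ref{Om}), we find for a Hermitian operator $A$ near the wall
\begin{equation}
\partial_s\bar A=[\bar A,\Omega^\dagger\partial_s\Omega]
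-\frac1\hbar\int_0^\infty d\tau\,\big\{C(A,H(z);\tau)+{\rm h.c.}\big\},
\label{ds}
\end{equation}
where $C$ is now formed with $K_s$. The operator $H(z)$ differs from $H(z\chi)$
by a remote term. Up to remote terms, (\ref{local}) gives
\[
[K_s,H(\chi)]=i\hbar sP(\chi),\quad [K_s,P(\chi)]=i\hbar sH(\chi),\quad
[K_s,H(z\chi)]=-i\hbar P(\chi).
\]
This is of the form (\ref{close}), so the integral in (\ref{ds}) vanishes for a
long box. A change of $s$ is therefore a unitary transformation of the soft
variables, and it leaves the number $M^2$ unchanged.

We may now set $s=0$. Then $M^2=E^2-\hat P^2+2\eta N$ is calculated by ordinary
perturbation theory in the tilt for a flat wall. Together with (\ref{result})
this establishes Eq.~(\ref{main}). In particular, no loop order contains a
logarithm of $\eta$ or a pole of higher order than the first.

\subsection*{General potentials}

At $\eta=0$ the map $\Omega=\Omega_0$ describes a moving wall without
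excitations. Taking $\hat P=p$, we have
\begin{equation}
E_0=\sqrt{\sigma^2+p^2},\qquad N_0=\tfrac12\{E_0,X\},\qquad [X,p]=i\hbar .
\end{equation}
The second equation defines the centre of energy $X$. For $\eta\ne0$ we
normalize $\Omega$ so that $\Omega_0^\dagger\Omega$ is Hermitian. Both this
condition and the perturbation are translation invariant, so that $\hat P=p$
remains true.

Let $v(z)=\Omega_0^\dagger V(z)\Omega_0$ be the profile of $V$ across the wall.
The position of the equimolar surface is
\begin{equation}
X_V=\frac1{\Delta V}\int z\,v'(z)\,dz .
\end{equation}
The operator $E$ is the energy in the box, less the contributions of the two
homogeneous phases and of the ends. First order perturbation theory gives
$E=E_0-\eta X_V+O(\eta^2)$. Therefore
\begin{equation}
M^2=\sigma^2+\eta\,\{E_0,X-X_V\}+O(\eta^2).
\label{first}
\end{equation}
The difference $X-X_V$ commutes with $p$ and is thus a function of $p$. We call
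its value in the rest frame $\ell$. Then $M^2=\sigma^2+2\sigma\ell\,\eta+O(\eta^2)$,
which is Eq.~(\ref{gen}).

As an example take $U_0=\frac12\phi^2(1-\phi^2)^2$ and $V=\phi^2$, with
$\phi_-=0$ and $\phi_+=1$. The wall is $\phi_k^2=1/(1+e^{-2z})$. At tree level
one finds $\sigma=\frac14$ and $\ell=-\frac12$, and (\ref{S1}) gives
$\Delta S(0)=\frac16\ln2+O(\hbar)$. Both additional terms in (\ref{gen}) are
present.

\subsection*{Symmetric potentials}

In a symmetric model, $J$ combined with the reflection $z\to-z$ maps the flat
wall problem with $\eta$ to that with $-\eta$. It leaves $E$ unchanged, reverses
$\hat P$ and $N$, and exchanges the phases. Hence
\begin{equation}
M^2(-\eta)=M^2(\eta),\qquad \Delta S(-\eta)=-\Delta S(\eta),
\end{equation}
and the exponent in (\ref{result}) is odd in $\eta$. Equation (\ref{first}) then
implies $X_V=X$. To the next order
\begin{equation}
\begin{split}
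E&=E_0-\eta X+\eta^2\Sigma(p)+O(\eta^3),\\
N&=N_0-\tfrac12\eta\,\big(X^2+w(p)\big)+\delta N+O(\eta^2).
\end{split}
\label{second}
\end{equation}
Here $\eta^2\Sigma$ is the second order energy shift caused by $h\int V\,dz$,
with the vacuum shift subtracted. It does not depend on $X$, because the two
phases have the same susceptibility. The second term of $N$ is the explicit
change of the energy density, with
\begin{equation}
w=\frac1{\Delta V}\int z^2\,v'(z)\,dz-X^2 .
\end{equation}
This commutes with $p$ and is the mean square width of the wall.

The term $\delta N$ comes from the first order change of $\Omega$. To find it we
split the perturbation smoothly into a part around the wall, supported well
inside the region $\chi=1$, and a remote part. The first part does not
contribute, by (\ref{prod}) applied to $H(z\chi)$. The second part changes $t$
by $f''$, as in (\ref{resp}). The function $f$ vanishes near the wall and tends
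to $\kappa_\pm h$ for $z\to\pm\infty$. With (\ref{dS}) we get
\begin{equation}
\delta N=\int zf''dz=(\kappa_--\kappa_+)\,h=\frac{\hbar}{2\pi}\,\Delta S+O(\eta^3).
\end{equation}

When (\ref{second}) is inserted into (\ref{Cas}), all terms containing $X$
cancel:
\begin{equation}
M^2=\sigma^2+\eta^2\big(2E_0\Sigma-w\big)+\frac{\hbar\eta}{\pi}\,\Delta S+O(\eta^4).
\end{equation}
The entropy now drops out of (\ref{result}) to this order. Since $M^2$ is a
number, we may evaluate $\Sigma$ and $w$ at $p=0$. This yields Eq.~(\ref{sym}).

We can compare this with the direct calculation of \cite{MRu}. In the units used
there, $U_0=\frac12(\phi^2-1)^2$. We take $V=\phi/2$, so that at tree level
$\phi_k=\tanh z$, $\sigma=4/3$ and $\Delta V=1$. The component of a constant
orthogonal to the zero mode is $g=1-\frac32\,{\rm sech}^2z$. The fluctuation
operator maps $g/4$ to $g$. Therefore
\begin{equation}
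\Sigma=-\frac1{32}\int(g-1)\,dz=\frac3{32},\qquad
w=\frac12\int z^2\,{\rm sech}^2z\;dz=\frac{\pi^2}{12}.
\end{equation}
The parameter $\tilde\eta$ of \cite{MRu} is related to ours by
$\eta=\frac83\tilde\eta\,(1-\tilde\eta^2/18+\dots)$. We obtain
\begin{equation}
\frac{\pi\sigma^2}{\eta}+\pi(2\sigma\Sigma-w)\,\eta
=\frac{2\pi}{3}\left[\frac1{\tilde\eta}
+\tilde\eta\left(\frac{19}{18}-\frac{\pi^2}{3}\right)\right]+O(\tilde\eta^3),
\end{equation}
which is the bubble energy found there. At one loop Eq.~(\ref{sym}) reproduces
(\ref{MR}). The absence of even powers of $\eta$ is in line with the structure
of the one-loop expansion in \cite{NPU}.

\subsection*{Strongly coupled models}

We add a remark that goes beyond what has been derived. Weak coupling was used
only to define the bubble sector, to construct $\Omega$, and to establish
clustering. We therefore expect (\ref{gen}) to hold in any massive
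two-dimensional theory with an isolated kink. For the Ising model it gives the
prefactor $\eta/2\pi$, as supposed in \cite{MRu}.

For the $\nu$-state Potts model in a field that favours one colour,
$\Delta S(0)=0$ by symmetry, but $\ell$ does not vanish. The interface profile
of Delfino and Viti \cite{DV} gives $\sigma\ell=(\nu-1)(\nu-2)b/(2\nu)$, where
$b=1/(2\sqrt3)$ for $\nu=3$ and $b=2/(3\sqrt3)$ for $\nu=4$. We thus conjecture
that in the scaling region Voloshin's prefactor is multiplied by
$e^{-\pi/(3\sqrt3)}$ and $e^{-\pi/\sqrt3}$, respectively.

\section{Summary}

We have determined the nucleation rate of two-dimensional scalar field theory to
all orders in the loop expansion and in the energy difference $\eta$. After the
massive modes are eliminated, the energy, momentum and boost of the wall form an
extended Poincar\'e algebra. Its Casimir invariant gives the exponent and its
central charge gives the prefactor. The interior of the bubble contributes the
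entropy difference of the two phases.

In symmetric models Voloshin's formula receives no loop corrections beyond the
renormalization of $\sigma$ and $\eta$. In particular, a coupling dependent
factor such as that observed in the $\phi^4$ model in \cite{ST} cannot arise
from any order of perturbation theory for $\Gamma$. The corrections in powers of
$\eta$ come from the internal structure of the wall and the phases, and the
first of them is given in (\ref{sym}). In asymmetric models the prefactor
$\eta/2\pi$ is not universal. It is multiplied by
$\exp(-2\pi\sigma\ell+\Delta S)$, evaluated at coexistence.

\end{document}
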